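\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\begin{document}

\title[A product formula for Paley type matrices]{A product formula for
three-dimensional Hadamard matrices of Paley type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kr\v{c}adinac, Pav\v{c}evi\'{c}
and Tabak on three-dimensional Hadamard matrices of order $q+1$, where $q$
is an odd prime power, by factoring the entries off the main diagonal. The
same argument yields matrices of order $q-1$ when $q\equiv 3\pmod{4}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set with $v$ elements and consider a function
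$H:X^3\to\{-1,1\}$. Fixing one of the three arguments leaves a $v\times v$
matrix, called a \emph{layer}. We say that $H$ is a
\emph{three-dimensional Hadamard matrix} of order~$v$ if
\begin{equation}\label{orth}
\sum_{x,y\in X} H(x,y,a)H(x,y,b)=0\quad\text{whenever } a\neq b,
\end{equation}
and likewise with $a,b$ in the first or in the second position. It is
\emph{proper} if every layer is an ordinary Hadamard matrix. This condition
implies the previous one, since the sum over~$y$ in~\eqref{orth} then
vanishes for each~$x$. Two square matrices are \emph{equivalent} if they
differ by permutations and negations of rows and columns.

The subject goes back to Shlichta~\cite{PS79}, and the book~\cite{YNX10} is
a general reference. Proper matrices are easy to obtain from ordinary ones.
In dimension three, a result of Yang~\cite{YY86} reads as follows.

\begin{theorem}[Yang]\label{yang}
For any Hadamard matrix $g$, the products $g(x,y)g(y,z)g(x,z)$ form a proper
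three-dimensional Hadamard matrix.
\end{theorem}

Orders $v\equiv 2\pmod{4}$ are harder, and for a long time only
$v=2\cdot 3^k$ could be reached. Kr\v{c}adinac, Pav\v{c}evi\'{c} and
Tabak~\cite{KPT23} found a matrix of order $q+1$ for every odd prime
power~$q$. Their proof establishes invariance under $PSL(2,q)$, uses double
transitivity to normalise $a$ and~$b$, and then splits the
sum~\eqref{orth} into seven pieces. For propriety it invokes Paley's
theorem~\cite{RP33}. The only other proof we know is due to Bahmanian and
Suda~\cite{BS26a}, who generalise the construction to symmetric and
skew-symmetric conference matrices~$C$. They describe the entries by the
triple products $C(x,y)C(y,z)C(z,x)$, familiar from the theory of
two-graphs, and derive orthogonality from association schemes on triples.

We use the same triple products, but first fill the zero diagonal of~$C$
with a suitable sign. The product then also accounts for the entries with
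exactly two equal coordinates, and the cancellation behind
Theorem~\ref{yang} applies to the whole sum at once. For
$q\equiv 3\pmod{4}$ nothing has to be corrected. For $q\equiv 1\pmod{4}$
the sum is $(\pm2)^2$, and correcting two of its terms makes it zero.
Neither $PSL(2,q)$-invariance nor association schemes are needed, and
Paley's theorem is obtained along the way.

Section~\ref{sec2} contains the proof, which relies on none of the results
just quoted. In Section~\ref{sec3} we apply the argument to other orders.

\section{The proof}\label{sec2}

Let $q$ be an odd prime power and let $X=\F_q\cup\{\infty\}$ be the
projective line. The quadratic character $\chi:\F_q^*\to\{-1,1\}$ is
multiplicative and its values add up to zero. Put $\eps=\chi(-1)$, so that
$\eps\equiv q\pmod{4}$. The matrix of~\cite{KPT23} is defined by
\begin{equation}\label{maindef}
\begin{gathered}
H(x,y,z)=\chi\big((x-y)(y-z)(z-x)\big),\\
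H(x,y,\infty)=H(y,\infty,x)=H(\infty,x,y)=\chi(y-x)
\end{gathered}
\end{equation}
for distinct $x,y,z\in\F_q$, together with the rule that $H=1$ where exactly
two coordinates coincide and $H=-1$ on the \emph{main diagonal} $x=y=z$.
Its layer $h(x,y)=H(x,y,\infty)$ is the \emph{Paley type~I} matrix:
$h(x,y)=\chi(y-x)$ for distinct $x,y\in\F_q$, $h(\infty,\infty)=-1$, and
all other entries are~$1$.

Represent $x\in\F_q$ by the vector $(x,1)$ and $\infty$ by $(1,0)$, and
write $[x,y]$ for the determinant of the vectors representing $x,y\in X$.
Thus $[x,y]=x-y$, $[\infty,x]=1$ and $[x,\infty]=-1$ for $x,y\in\F_q$.
Define
$$g(x,y)=\chi([x,y])\ \text{ for } x\neq y,\qquad g(x,x)=\eps.$$
Then $g(y,x)=\eps g(x,y)$ for $x\neq y$. Off the diagonal, $g$ is Paley's
conference matrix in the form used by Goethals and Seidel~\cite{GS67}, and
the first lemma is the classical computation for that matrix.

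\begin{lemma}\label{lm1}
For $a\neq b$ we have $\sum_{x\in X} g(a,x)g(b,x)=(1+\eps)g(a,b)$.
\end{lemma}

\begin{proof}
The terms $x=a$ and $x=b$ are $g(a,b)$ and $\eps g(a,b)$. Any other term is
$\chi(t)$ with $t=[a,x]/[b,x]$. As a ratio of two independent linear forms,
$x\mapsto t$ is a bijection of~$X$, taking $a$ to~$0$ and $b$ to~$\infty$.
So the other terms add up to $\sum_{t\in\F_q^*}\chi(t)=0$.
\end{proof}

Now consider the product
\begin{equation}\label{prod}
P(x,y,z)=g(x,y)\,g(y,z)\,g(z,x),
\end{equation}
which is unchanged when $x,y,z$ are permuted cyclically.

\begin{lemma}\label{lm2}
We have $P=H$ off the main diagonal, and $P=\eps$ on it.
\end{lemma}

\begin{proof}
For distinct $x,y,z\in\F_q$, the product~\eqref{prod} is the first line
of~\eqref{maindef}, and
$P(x,y,\infty)=\chi(x-y)\chi(-1)\chi(1)=\chi(y-x)$. For distinct $x,z\in X$
we have $P(x,x,z)=\eps\cdot\eps=1$ and $P(x,x,x)=\eps^3=\eps$. Cyclic
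shifts give all remaining entries.
\end{proof}

\begin{theorem}[Kr\v{c}adinac, Pav\v{c}evi\'{c}, Tabak]\label{maintm}
The function $H$ is a three-dimensional Hadamard matrix of order $q+1$ for
each odd prime power~$q$. When $q\equiv 3\pmod{4}$ it is proper, and each of
its layers is equivalent to the Paley type~I matrix~$h$.
\end{theorem}

\begin{proof}
Let $q\equiv 1\pmod{4}$, so that $\eps=1$ and $g$ is symmetric. For
$a\neq b$, the identity $g(x,y)^2=1$ and Lemma~\ref{lm1} give
\begin{equation}\label{four}
\sum_{x,y}P(x,y,a)P(x,y,b)=\Big(\sum_x g(a,x)g(b,x)\Big)^2=4.
\end{equation}
By Lemma~\ref{lm2}, replacing $P$ with $H$ affects only the terms $x=y=a$
and $x=y=b$, and turns each of them from $1$ into~$-1$. The sum becomes
$4-2-2=0$. This is~\eqref{orth}, and the other two directions follow by
cyclic symmetry.

Let $q\equiv 3\pmod{4}$, so that $\eps=-1$. The lemmas now say that $g$ is a
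Hadamard matrix and that $H=P$. By~\eqref{prod}, the layer $z=c$ is $g$ with
row~$x$ multiplied by $g(c,x)$ and column~$y$ by $g(y,c)$. These layers are
therefore Hadamard and mutually equivalent, and $h$ is one of them. By
cyclic symmetry, every layer is one of them or the transpose of one.
Finally, $h$ is equivalent to its transpose, because $h(y,x)=h(-x,-y)$ with
$-\infty=\infty$.
\end{proof}

The second half is the usual reasoning for the product construction. That
the layers in Theorem~\ref{yang} are equivalent to~$g$ was shown by
Ma~\cite{KM02}.

\section{Concluding remarks}\label{sec3}

The first half of the proof uses very little about~$g$.

\begin{theorem}\label{general}
Let $g$ be a symmetric $\{-1,1\}$-matrix of order~$v$ in which any two
distinct rows have inner product $2$ or~$-2$. Negating the main diagonal
of~\eqref{prod} gives a three-dimensional Hadamard matrix of order~$v$.
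\end{theorem}

\begin{proof}
Equation~\eqref{four} and the cyclic symmetry still hold. The two terms that
change sign are $g(a,a)^2=1$ and $g(b,b)^2=1$.
\end{proof}

If $C$ is a symmetric conference matrix of order~$v$, then $g=C+I$
qualifies, because $g^2=vI+2C$. If $C$ is skew-symmetric, then $g=C-I$ is
Hadamard and~\eqref{prod} is proper. This recovers all orders obtained from
conference matrices in~\cite{BS26a}. Another choice of~$g$ comes from the
sequences of Sidelnikov~\cite{VS69} and of Lempel, Cohn and
Eastman~\cite{LCE77}. Their autocorrelation is well known, and we recompute
it for completeness.

\begin{corollary}\label{cor}
There is a three-dimensional Hadamard matrix of order $q-1$ for every prime
power $q\equiv 3\pmod{4}$.
\end{corollary}

\begin{proof}
Define $s$ on $\F_q^*$ by $s(1)=1$ and $s(t)=\chi(t-1)$ for $t\neq1$, and
let $g(x,y)=s(xy)$. Distinct rows $a,b$ have inner product
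$\sum_t s(t)s(ct)$, where $c=b/a\neq 1$. The terms $t=1$ and $t=1/c$ are
$\chi(c-1)$ and $-\chi(c)\chi(c-1)$. Any other term is $\chi(u)$ with
$u=(ct-1)/(t-1)$, and $u$ runs once through $\F_q^*\setminus\{1,c\}$. The
total is
$$(1-\chi(c))\chi(c-1)-1-\chi(c)=\pm2,$$
so Theorem~\ref{general} applies.
\end{proof}

For $q=23$ we get order~$22$, which was left open in~\cite{KPT23} and
recently settled by Bahmanian and Suda~\cite{BS26b} with an explicitly
listed array. The corollary also gives $v=58$, $70$, $78$ and $106$, for
which we know of no earlier examples. A conference matrix of order
$v\equiv 2\pmod{4}$ can exist only if $v-1$ is a sum of two squares
(see~\cite{GS67}), and all five orders fail this test. So does $v=q-1$ for
each of the infinitely many primes $q\equiv 23\pmod{36}$, since $v-1$ is
then divisible by~$3$ but not by~$9$. The first order $v\equiv 2\pmod{4}$
given by neither Theorem~\ref{maintm} nor Corollary~\ref{cor} is~$34$.

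\begin{thebibliography}{99}

\bibitem{BS26a}
A.~Bahmanian, S.~Suda, \emph{Hadamard hypercubes}, preprint, 2026,
arXiv:2605.16722.

\bibitem{BS26b}
A.~Bahmanian, S.~Suda, \emph{A Hadamard cube of order 22}, preprint, 2026,
arXiv:2610.01065.

\bibitem{GS67}
J.~M.~Goethals, J.~J.~Seidel, \emph{Orthogonal matrices with zero diagonal},
Canad. J. Math. \textbf{19} (1967), 1001--1010.

\bibitem{KPT23}
V.~Kr\v{c}adinac, M.~O.~Pav\v{c}evi\'{c}, K.~Tabak, \emph{Three-dimensional
Hadamard matrices of Paley type}, Finite Fields Appl. \textbf{92} (2023),
102306, arXiv:2305.12415.

\bibitem{LCE77}
A.~Lempel, M.~Cohn, W.~L.~Eastman, \emph{A class of balanced binary
sequences with optimal autocorrelation properties}, IEEE Trans. Inform.
Theory \textbf{23} (1977), 38--42.

\bibitem{KM02}
K.~Ma, \emph{Equivalence classes of $n$-dimensional proper Hadamard
matrices}, Australas. J. Combin. \textbf{25} (2002), 3--17.

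\bibitem{RP33}
R.~E.~A.~C.~Paley, \emph{On orthogonal matrices}, J. Math. Phys.
\textbf{12} (1933), 311--320.

\bibitem{PS79}
P.~J.~Shlichta, \emph{Higher dimensional Hadamard matrices}, IEEE Trans.
Inform. Theory \textbf{25} (1979), 566--572.

\bibitem{VS69}
V.~M.~Sidelnikov, \emph{Some $k$-valued pseudo-random sequences and nearly
equidistant codes}, Problems Inform. Transmission \textbf{5} (1969), 12--16.

\bibitem{YY86}
Y.~X.~Yang, \emph{Proofs of some conjectures about higher-dimensional
Hadamard matrices}, Kexue Tongbao \textbf{31} (1986).

\bibitem{YNX10}
Y.~X.~Yang, X.~X.~Niu, C.~Q.~Xu, \emph{Theory and applications of
higher-dimensional Hadamard matrices}, second edition, CRC Press, 2010.

\end{thebibliography}

\end{document}
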